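# Sharp and nearly sharp exceptional set estimates for projections over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraser and Rakhmonov bounded the number of $k$-dimensional subspaces onto which a $(p,s)$-Salem set in $\mathbb F_q^n$ has a small projection. We remove their restriction on the size of the projection, and we improve their bound by a power of $q$ whenever $k\ge2$ and $p>2$. Our exponent is always within an additive constant $2$ of the optimal one, and it is exactly optimal in several ranges. For arbitrary sets we find the optimal exponent over every finite field on half of the parameter space, improving results of Bright–Gan and Lund–Zhang.

## 1. Introduction

Let $q$ be a prime power and $1\le k<n$. Let $G(k,n)$ be the set of $k$-dimensional subspaces of $\mathbb F_q^n$. For nonempty $E\subseteq\mathbb F_q^n$, let $\pi_V(E)$ be the set of cosets of $V^\perp$ that meet $E$. We study the proportion of exceptional subspaces,
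$$\mathcal P(E,u)=\frac{|\{V\in G(k,n):|\pi_V(E)|\le u\}|}{|G(k,n)|}.$$
Recall that $q^{k(n-k)}\le|G(k,n)|\le4q^{k(n-k)}$.

Fix a nontrivial additive character $\chi$. For a probability measure $\mu$ on $\mathbb F_q^n$ and a real number $p\ge2$, put
$$\hat\mu(\xi)=\sum_x\mu(x)\chi(-\xi\cdot x),\qquad M_p(\mu)=q^{-n}\sum_{\xi\ne0}|\hat\mu(\xi)|^p.$$
The set $E$ is *$(p,s)$-Salem with constant $A\ge1$* if its uniform measure $\mu$ satisfies $M_p(\mu)\le A^p|E|^{-ps}$. This is the definition in [F, FR], renormalised. Every set is $(2,\frac12)$-Salem.

Think of $|E|=q^\alpha$ and $u\approx q^\beta$. Throughout, we write
$$r=p/2,\qquad\kappa=\alpha-\beta,\qquad\Delta=ps\alpha-r\beta.$$
Implied constants never depend on $q$.

### 1.1 Previous results

The main theorem of Fraser and Rakhmonov [FR] states that a $(p,s)$-Salem set satisfies
$$\mathcal P(E,u)\lesssim u^{p/2}|E|^{-ps}\approx q^{-\Delta}\qquad\text{if }u\le\tfrac14q^{2k/p}.\tag{1}$$
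I know of no later improvement of (1) that uses the Salem hypothesis.

For arbitrary sets the problem is nontrivial when $0\le\beta<k$ and $0<\kappa\le n-k$. Put
$$j=\lfloor\beta\rfloor,\qquad W=\lceil\kappa\rceil,\qquad\sigma=\beta-j,\qquad\tau=W-\kappa.\tag{2}$$
The following bounds are known.

* $\mathcal P\lesssim u/\max(|E|,q^k)$. This is due to Chen [C] for prime $q$; see [BG, FR] for general $q$.
* Bright and Gan [BG] proved $\mathcal P\lesssim q^{-\min(2\kappa,\,n-k)}\log q$ when $\alpha-2\beta>n-2k$. Lund and Zhang [LZ, Corollary 9] improved this in part of that range.
* For **prime** $q$, the optimal bound is $q^{-(k-j)W+\max(0,\sigma+\tau-1)+o(1)}$. It follows from Gan's reduction to the plane [G] and Lewko's Szemerédi–Trotter theorem [L]; see also [MX]. This bound is false for general $q$.

### 1.2 New results

Define
$$\Omega=\big\{(t,w):\ 0\le t\le\min(\beta,k-1),\quad\max(\kappa,\Delta+(r-1)t)\le w\le n-k\big\},$$
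$$\begin{aligned}\Gamma(t,w)&=w+(k-1-t)+(k-1-\lfloor t\rfloor)(\lceil w\rceil-1)\\&=(k-\lfloor t\rfloor)\lceil w\rceil-(t-\lfloor t\rfloor)-(\lceil w\rceil-w).\end{aligned}\tag{3}$$
Let $\gamma=\min_\Omega\Gamma$, with $\gamma=\infty$ if $\Omega$ is empty. The minimum exists for $\kappa>0$, because $\Gamma$ is lower semicontinuous on $[0,k-1]\times(0,\infty)$.

**Theorem 1.** *Let $E\subseteq\mathbb F_q^n$ be $(p,s)$-Salem with constant $A$, and let $|E|=q^\alpha$. Suppose $0\le\beta\le k$ and $\beta<\alpha$. Then, with $c_n=2^{-n-7}n^{-2}$,*
$$\mathcal P(E,\,c_nA^{-2}q^\beta)\le n^2q^{-\gamma}.$$
*Moreover, $\mathcal P(E,u)\le2A^p(2u)^{p/2}|E|^{-ps}$ for all $0<u\le q^k/2$.*

For arbitrary sets we prove more.

**Theorem 2.** *Let $E\subseteq\mathbb F_q^n$ be nonempty and $u\ge1$. Let $0\le j\le k-1$ and $1\le W\le n-k$ be integers. Put $R_1=uq^{-j}$ and $R_2=uq^W/|E|$.*

*(a) If $(1+R_1)(1+R_2)\le10^{-6}q$, then $\mathcal P(E,u)\le2q^{-(k-j)W}$.*

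*(b) If $\max(R_1,R_2)\le2^{-2n-4}q$, then $\mathcal P(E,u)\le2^{2n+5}\min(R_1,R_2)\,q^{-(k-j)W}$.*

With the choices (2), this gives over every finite field
$$\mathcal P\lesssim\begin{cases}q^{-(k-j)W}&\text{if }\sigma+\tau<1,\\ q^{-(k-j)W+\min(\sigma,\tau)}&\text{otherwise.}\end{cases}\tag{4}$$
Section 4.3 checks that (4) contains the bounds of [C], [BG] and [LZ].

To discuss sharpness, fix $0<\alpha<n$, $0\le\beta<\min(\alpha,k)$ and $0<s\le\frac12$. (Plancherel and Hölder rule out $s>\frac12$ for such $\alpha$.) Define the *optimal exponent* $\gamma^*$ as the supremum of all $g$ with the following property. Along every sequence $q\to\infty$, if $E_q$ is $(p,s)$-Salem with a fixed constant, $|E_q|=q^{\alpha+o(1)}$ and $u_q=q^{\beta+o(1)}$, then $\mathcal P(E_q,u_q)\le q^{-g+o(1)}$.

Theorem 1 gives $\gamma^*\ge\gamma$. Indeed, apply it with parameters $(\alpha_q,\beta_q)\to(\alpha,\beta)$. Limit points of the corresponding regions lie in $\Omega$, and $\Gamma$ is lower semicontinuous.

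**Theorem 3.** *Let $(t,w)\in\Omega$ with $t$ an integer. Then $\gamma^*\le\Gamma(t,w)$ in each of the following cases.*

*(a) $w$ is an integer. The examples exist for all large $q$.*

*(b) $r\ge2$ is an integer, and $\theta=(w+1-\lceil w\rceil)/r$ satisfies $\beta\ge t+2-\theta$ and $\kappa\le\lceil w\rceil-1+\theta$. The examples exist for all large primes $q$.*

Taking $p=2$, $s=\frac12$ and $(t,w)=(j,W)$ in (a) shows that the first exponent in (4) is optimal.

**Corollary 4.** *Suppose $\max(\kappa,\Delta)\le n-k$. (Otherwise $\gamma^*=\gamma=\infty$.)*

1. *$\gamma\le\gamma^*<\gamma+2$.*
2. *$\gamma\ge\Delta+(k-1)\min(r-1,1)$.*
3. *If $\lfloor r\rfloor\ge\max(2,n/k)$ and $\Delta>0$, then $\gamma\ge\Delta+(k-1)\lceil\Delta\rceil\ge k\Delta$. If in addition $r$ is an integer, $s=\frac12$ and $\beta\ge2$, then*
$$\gamma^*=\Delta+(k-1)\lceil\Delta\rceil.$$
4. *If $r\ge2$ is an integer and $\Delta$ is an integer with $\Delta\ge\kappa$, then $\gamma^*=\gamma$.*
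5. *If $r$ is an integer, $\Delta\ge\kappa$ and $r\beta<\Delta+1-\lceil\Delta\rceil$, then $\gamma^*=k\lceil\Delta\rceil$.*

Part 2 beats (1) by a power of $q$ for all $k\ge2$ and $p>2$. Part 3 raises the saving in (1) to at least its $k$-th power. Part 5 gives a power gain even for $k=1$ when $\Delta\notin\mathbb Z$.

The table gives exponents $g$ in $\mathcal P\le q^{-g+o(1)}$ for $n=10$, $k=5$, $\beta=9/4$.

| Hypothesis | From (1) | Best other bound in §1.1 | This paper (optimal) |
|---|---|---|---|
| $(4,\frac12)$-Salem, $\alpha=3$ | $3/2$ | $3$ (prime $q$ only) | $19/2$ |
| Arbitrary set and field, $\alpha=5$ | $11/4$ | $5$ | $9$ |

We do not determine $\gamma^*$ exactly for all parameters. Also, for arbitrary sets over prime fields with $\sigma+\tau\ge1$, the Gan–Lewko bound remains stronger than (4).

**Sources of ideas.** We start from the same Fourier identity as [C, FR]. The new step is Lemma 5, which bounds how often a subspace can carry much of a weight. Its passage to nondegenerate subspaces is a standard device in incidence geometry, used by Beck and by Elekes–Tóth. Theorem 2(a) uses a pointwise form of the submodularity of entropy. Staircase exponents, and examples built from subspaces and planar grids, appear for arbitrary sets in [BG, G]. Our upper bounds are self-contained. Our examples use two published results, stated in Section 5.

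## 2. A lifting lemma

A *line* means a one-dimensional subspace. A $d$-dimensional space contains $[d]=(q^d-1)/(q-1)$ lines, and $q^{d-1}\le[d]\le2q^{d-1}$ for $d\ge1$. A *weight* is a nonnegative function $m$ on the lines of $\mathbb F_q^n$. Write $m(U)=\sum_{\ell\subseteq U}m(\ell)$ and $|m|=m(\mathbb F_q^n)$. A subscript $d$ on a probability, mean or variance refers to a uniform $V\in G(d,n)$.

If $\dim U=i\le d$ and $\ell\not\subseteq U$, then
$$\Pr_d(U\subseteq V)=\prod_{h=0}^{i-1}\frac{q^{d-h}-1}{q^{n-h}-1},\qquad\Pr_d(\ell\subseteq V\mid U\subseteq V)=\frac{q^d-q^i}{q^n-q^i}\le\frac{q^d-1}{q^n-1}\le q^{d-n}.\tag{5}$$
In particular, the events $\ell\subseteq V$ have nonpositive pairwise covariances. Hence
$$\mathbb E_d\,m(V)\le q^{d-n}|m|,\qquad\operatorname{Var}_dm(V)\le q^{d-n}\sum_\ell m(\ell)^2.\tag{6}$$
From now on, $\varepsilon=2^{-n}$.

**Lemma 5.** *Let $1\le k<n$, let $a,b\ge0$ be integers, and let $\lambda>0$. Suppose that*

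*(i) $m(U)<\varepsilon\lambda$ whenever $\dim U\le a$;*

*(ii) $q^{k+b-n}|m|\le\varepsilon\lambda/4$.*

*If $k+b\ge n$, then no subspace has weight at least $\lambda$. Otherwise*
$$\Pr_k\big(m(V)\ge\lambda\big)\le2q^{-(a+1)b}\Pr_{k+b}\big(m(Y)\ge\varepsilon\lambda\big)\le\frac{4q^{k-n-ab}}{(\varepsilon\lambda)^2}\sum_\ell m(\ell)^2.$$

*Proof.* The first assertion follows from (ii), so assume $k+b<n$.

Call a subspace $U$ a *core* if $\dim U\le k$, $m(U)\ge\varepsilon\lambda$, and each proper subspace of $U$ has weight at most $m(U)/2$. Every $V\in G(k,n)$ with $m(V)\ge\lambda$ contains a core. To find one, pass repeatedly to a proper subspace holding more than half the current weight. This stops within $k$ steps. By (i), every core has dimension at least $a+1$.

Call $Y\in G(k+b,n)$ *good* for a core $U$ if $U\subseteq Y$ and $m(Y)-m(U)<\varepsilon\lambda/2$. By (5) and (ii),
$$\mathbb E_{k+b}\big(m(Y)-m(U)\mid U\subseteq Y\big)\le\varepsilon\lambda/4.$$
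So at least half of the spaces $Y\supseteq U$ are good for $U$.

Each $Y$ is good for at most one core. Indeed, if it is good for both $U$ and $U'$, then
$$m(U')-m(U\cap U')\le m(Y)-m(U)<\varepsilon\lambda/2\le m(U')/2.$$
Since $U'$ is a core, this forces $U'\subseteq U$. By symmetry $U=U'$. It follows that
$$\sum_{U\text{ core}}\Pr_{k+b}(U\subseteq Y)\le2\Pr_{k+b}(m(Y)\ge\varepsilon\lambda).$$
By (5), $\Pr_k(U\subseteq V)\le q^{-b\dim U}\Pr_{k+b}(U\subseteq Y)$. Summing over cores proves the first inequality.

The mean of $m(Y)$ is at most $\varepsilon\lambda/4$. Chebyshev's inequality and (6) now give the second inequality, since $2(4/3)^2<4$. ∎

Write $\langle g\rangle_V=g(V)/[k]$ and $\langle g\rangle=|g|/[n]$ for the averages of a weight $g$. Put $\delta=16/\varepsilon$.

**Lemma 6.** *Let $0\le a\le k-1$ and $b\ge0$ be integers. Suppose $0\le g\le q^{k-a}$ and $\langle g\rangle\le2q^{-b}$. Then*
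$$\Pr_k(\langle g\rangle_V\ge\delta)\le\tfrac12q^{-ab-(k-1)}\langle g^2\rangle,$$
*and this probability is zero if $b\ge n-k$.*

*Proof.* Apply Lemma 5 with $\lambda=\delta[k]$, so that $\varepsilon\lambda=16[k]$. Condition (i) holds because $[a]q^{k-a}\le[k]$. Condition (ii) holds because $q^{k-n}[n]\le2[k]$. The resulting bound is at most $q^{-ab}\langle g^2\rangle/(32[k])$. ∎

## 3. Proof of Theorem 1

Let $\mu$ be uniform on $E$, and let $x,y$ be independent with law $\mu$. For any subspace $V$, orthogonality of characters and Cauchy–Schwarz give
$$C(V):=\Pr(x-y\in V^\perp)=q^{-\dim V}\sum_{\xi\in V}|\hat\mu(\xi)|^2,\qquad C(V)\ge\frac1{|\pi_V(E)|}.\tag{7}$$
Define the weight
$$F(\ell)=\frac1{q-1}\sum_{\xi\in\ell\setminus\{0\}}|\hat\mu(\xi)|^2.$$
Then $F\le1$. Taking $V=\mathbb F_q^n$ in (7) gives $\langle F\rangle\le1/|E|$, and Jensen's inequality gives $\langle F^r\rangle\le2M_p(\mu)$. If $V\in G(k,n)$ and $|\pi_V(E)|\le u\le q^k/2$, then (7) yields
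$$\langle F\rangle_V\ge\frac{q^k/u-1}{q^k-1}\ge\frac1{2u}.\tag{8}$$
By Markov's and Jensen's inequalities, $\mathcal P(E,u)\le(2u)^r\langle F^r\rangle$. This proves the last assertion of the theorem.

Now let $u=c_nA^{-2}q^\beta$ and $f=q^\beta F/(2A^2)$. Then
$$f\le q^\beta,\qquad\langle f\rangle\le q^{-\kappa},\qquad\langle f^r\rangle\le q^{-\Delta}.$$
By (8), every exceptional $V$ satisfies $\langle f\rangle_V\ge1/(4c_n)=2n^2\delta$.

For each line with $f(\ell)\ge1$, set
$$t_\ell=\log_qf(\ell)\in[0,\beta],\qquad w_\ell=\max(\kappa,\Delta+(r-1)t_\ell)>0.$$
Since $f(\ell)q^{w_\ell}\le q^\kappa f(\ell)+q^\Delta f(\ell)^r$, we have
$$\frac1{[n]}\sum_{f(\ell)\ge1}f(\ell)q^{w_\ell}\le2.\tag{9}$$

Partition these lines into classes. The *top class* consists of those with $t_\ell>k-1$. The others are classified by the pair
$$a=k-1-\lfloor t_\ell\rfloor,\qquad b=\min(\lceil w_\ell\rceil-1,\ n-k).$$
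There are at most $k(n-k+1)+1\le n^2$ classes. Lines with $f<1$ contribute at most $1$ to $\langle f\rangle_V$. So each exceptional $V$ satisfies $\langle g\rangle_V\ge\delta$, where $g$ is the restriction of $f$ to some nonempty class. It suffices to show, for each such $g$, that
$$\Pr_k(\langle g\rangle_V\ge\delta)\le q^{-\gamma}.\tag{10}$$

*The class $(a,b)$.* Here $g\le q^{k-a}$. Also $w_\ell>b$ on the class, so $\langle g\rangle\le2q^{-b}$ by (9). Thus Lemma 6 applies. If $b=n-k$, the probability is zero. Otherwise each line in the class has $(t_\ell,w_\ell)\in\Omega$, and so
$$w_\ell-t_\ell+(k-1)+ab=\Gamma(t_\ell,w_\ell)\ge\gamma.$$
Writing $f(\ell)^2=f(\ell)q^{w_\ell}\cdot q^{t_\ell-w_\ell}$ and using (9), we get $\langle g^2\rangle\le2q^{ab+k-1-\gamma}$. Lemma 6 now gives (10).

*The top class.* If this class is nonempty, then $\beta>k-1$. Put $w=\max(\kappa,\Delta+(r-1)(k-1))$. By (9), $\langle g\rangle\le2q^{-w}$. If $w>n-k$, then $\langle g\rangle_V\le[n]\langle g\rangle/[k]\le4<\delta$ for every $V$. Otherwise $(k-1,w)\in\Omega$, so $w=\Gamma(k-1,w)\ge\gamma$, and Markov's inequality gives (10). ∎

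## 4. Arbitrary sets

### 4.1 Proof of Theorem 2(a)

For a subspace $S$, write $\mu_S(x)=\mu(x+S^\perp)$. A *flag* is a pair $U\subseteq Y$ with $\dim U=j$ and $\dim Y=k+W$.

Fix $V\in G(k,n)$ with $|\pi_V(E)|\le u$. Choose $x\in E$ and a flag with $U\subseteq V\subseteq Y$, uniformly and independently. Then
$$\mathbb E_x\frac1{\mu_V(x)}\le u,\qquad\mathbb E_U\,\mu_U(x)\le\mu_V(x)+q^{-j},\qquad\mathbb E_Y\,\mu_Y(x)\le\frac1{|E|}+q^{-W}\mu_V(x).$$
The first mean equals $|\pi_V(E)|$. The second bound holds because a vector outside $V^\perp$ lies in $U^\perp$ with probability at most $q^{-j}$. The third holds because a nonzero vector in $V^\perp$ lies in $Y^\perp$ with probability at most $q^{-W}$.

By Markov's inequality, with probability at least $7/8$ none of the three random variables exceeds $24$ times its displayed bound. In that event,
$$\frac{\mu_U(x)}{\mu_V(x)}\le24^2(1+R_1),\qquad\frac{\mu_Y(x)}{\mu_V(x)}\le24^2q^{-W}(1+R_2).\tag{11}$$
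Call the flag *good* for $V$ if (11) holds for at least three quarters of $x\in E$. At least half of the flags with $U\subseteq V\subseteq Y$ are good for $V$.

We claim that no flag is good for two distinct subspaces $V,V'$. Suppose one is, and consider
$$I=\mathbb E_x\frac{\mu_V(x)\mu_{V'}(x)}{\mu_U(x)\mu_Y(x)}.$$
At least half of the points $x$ satisfy (11) for both $V$ and $V'$. Hence
$$I\ge\frac{q^W}{2\cdot24^4(1+R_1)(1+R_2)}>q^{W-1}.$$

On the other hand, $I$ is the sum of $\mu_V\mu_{V'}/\mu_U$ over the cosets of $Y^\perp$ that meet $E$. Each such coset lies in a coset $B$ of $V^\perp$ and in a coset $B'$ of $V'^\perp$. Both $B$ and $B'$ lie in a single coset $D$ of $U^\perp$. A given intersection $B\cap B'$ contains at most $q^{\dim Y-\dim(V+V')}\le q^{W-1}$ cosets of $Y^\perp$. Therefore
$$I\le q^{W-1}\sum_{D:\,\mu(D)>0}\ \sum_{B,B'\subseteq D}\frac{\mu(B)\mu(B')}{\mu(D)}=q^{W-1}.$$
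This contradiction proves the claim.

Finally, choose a triple $U\subseteq V\subseteq Y$ uniformly. The probability that $V$ is exceptional and the flag is good for $V$ is at least $\mathcal P(E,u)/2$. Each flag has at least $q^{(k-j)W}$ intermediate spaces $V$. By the claim, the same probability is at most $q^{-(k-j)W}$. ∎

### 4.2 Proof of Theorem 2(b)

We apply Lemma 5 once in frequency space and once in physical space. With $x,y$ and $C$ as in (7), define
$$m(\ell)=\sum_{\xi\in\ell\setminus\{0\}}|\hat\mu(\xi)|^2,\qquad m'(\ell)=|E|\Pr(x-y\in\ell\setminus\{0\}).$$
For every subspace $V$,
$$m(V)=q^{\dim V}C(V)-1<q^{\dim V},\qquad m'(V^\perp)=|E|C(V)-1.$$
Also $|m|\le q^n/|E|$ and $|m'|\le|E|$. Let $P_i(v)=\Pr_i(C(V)\ge1/v)$. By (7), $\mathcal P(E,u)\le P_k(u)$.

Put
$$a=k-1-j,\quad b=W-1,\quad d=k+b-a,\quad u_1=2q^bu/\varepsilon,\quad u_2=2u_1/\varepsilon.$$
The hypothesis says that $u\le\frac{\varepsilon^2}{16}\min(q^{k-a},q^{-b}|E|)$. Equivalently, $u_2\le\frac14\min(q^d,|E|)$.

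First take $\lambda=q^k/(2u)$. If $\dim V=k$ and $C(V)\ge1/u$, then $m(V)\ge\lambda$. The hypothesis gives $q^a\le\varepsilon\lambda$ and $q^{k+b}/|E|\le\varepsilon\lambda/4$, so Lemma 5 applies to $m$. If $\dim Y=k+b$ and $m(Y)\ge\varepsilon\lambda$, then $C(Y)\ge1/u_1$. Thus
$$P_k(u)\le2q^{-(a+1)b}P_{k+b}(u_1).$$

Next take $\lambda=|E|/(2u_1)$, so that $\varepsilon\lambda=|E|/u_2$. If $C(Y)\ge1/u_1$, then $m'(Y^\perp)\ge\lambda$. Apply Lemma 5 to $m'$ with $(n-k-b,0,a)$ in place of $(k,a,b)$. Condition (i) is trivial, and (ii) follows from $u_2\le q^d/4$. Taking orthogonal complements gives
$$P_{k+b}(u_1)\le2q^{-a}P_d(u_2).$$

Finally, if $\dim V=d$ and $C(V)\ge1/u_2$, then $m(V)\ge q^d/(2u_2)$ and $m'(V^\perp)\ge|E|/(2u_2)$. Markov's inequality and (6) give
$$P_d(u_2)\le2u_2\min(|E|^{-1},q^{-d})=8\varepsilon^{-2}q^{-1}\min(R_1,R_2).$$
Combine the three estimates, using $(a+1)b+a+1=(k-j)W$. ∎

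### 4.3 Comparison with earlier bounds

Chen's bound is the case $j=k-1$, $W=1$ of Theorem 2(b), up to constants. For the other two comparisons, use the notation (2).

If $j\le k-2$, the exponent in (4) is at least $(k-j)W-\tau\ge2\kappa$. If $j=k-1$, the Bright–Gan hypothesis reads $\kappa>n-k-1+\sigma$. This forces $W=n-k$ and $\sigma+\tau<1$, so the exponent is $n-k$. Hence (4) contains their bound, without the logarithm.

Lund and Zhang bound the *number* of exceptional subspaces by $O(q^B)$. In our notation, each of their exponents satisfies
$$B\ge i\max(k,n-k+1)+\omega(z-i)-\beta,$$
where $z=n-k-\kappa+\beta$, $\omega\in\{1,2\}$, and $i>z-1$ is an integer. Put $e=n-k-W$. Then $z=e+j+\sigma+\tau$, so $i\ge e+j$ and $B\ge ke+(n-k)j+\tau$. The corresponding exponent from (4) is at most $ke+(n-k)j+\tau-ej$.

## 5. Examples

We use two published results.

* **Rosenthal's inequality** [R]. For independent mean-zero complex random variables $Z_i$ and $p\ge2$,
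$$\mathbb E\Big|\sum Z_i\Big|^p\lesssim_p\Big(\sum\mathbb E|Z_i|^2\Big)^{p/2}+\sum\mathbb E|Z_i|^p.$$
* **Katznelson's theorem** [K]. For integers $1\le e<r$ and $N\ge2$, there are $O_r(N^{re}\log N)$ integer $r\times r$ matrices of rank $e$ with entries in $[-N,N]$. The same bound is trivial for $e=r$.

The first lemma turns a structured set $G$ into a Salem set. Let $\nu$ be the uniform measure on $G$, and put
$$F_G(\xi)=\frac1{q-1}\sum_{z\in\mathbb F_q^*}|\hat\nu(z\xi)|^2,\qquad\Phi(G)=q^{-n}\sum_{\xi\ne0}F_G(\xi)^r.$$

**Lemma 7.** *Let $q\to\infty$. Suppose that sets $G\subseteq\mathbb F_q^n$ and integers $L\ge1$ satisfy*
$$q^{\alpha-o(1)}\le L|G|\le q^n,\qquad L^{-r}\Phi(G)+L^{1-p}|G|^{-1}\le q^{-ps\alpha+o(1)}.$$
*Then there are $(p,s)$-Salem sets $E$, with constant depending only on $p$, such that $|E|=q^{\alpha+o(1)}$ and $|\pi_V(E)|\le L|\pi_V(G)|$ for every $V$.*

*Proof.* Choose $x_i\in\mathbb F_q^n$ and $z_i\in\mathbb F_q^*$, for $1\le i\le L$, uniformly and independently. Let $\rho$ be the average of the uniform measures on the sets $x_i+z_iG$. For $\xi\ne0$,
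$$\hat\rho(\xi)=L^{-1}\sum_i\chi(-\xi\cdot x_i)\hat\nu(z_i\xi)$$
is a sum of independent mean-zero variables. Plancherel gives $q^{-n}\sum_\xi|\hat\nu(\xi)|^p\le|G|^{-1}$. So Rosenthal's inequality yields
$$\mathbb E\,M_p(\rho)\lesssim_pL^{-r}\Phi(G)+L^{1-p}|G|^{-1}.$$

The number of the sets $x_i+z_iG$ containing a given point is binomial with mean at most $1$. It is therefore at least $h$ with probability at most $1/h!$. For $h=\lceil\log q\rceil$ this is $o(q^{-n})$. We can thus fix $\rho$ with
$$M_p(\rho)\le q^{-ps\alpha+o(1)},\qquad\max\rho\le q^{-\alpha+o(1)}.$$

Choose $S=q^{\alpha-o(1)}$ with $S\max\rho\le1$ and $M_p(\rho)\le S^{-ps}$. Put each point $x$ into $E$ independently with probability $S\rho(x)$. Then $S/2\le|E|\le2S$ with probability $1-o(1)$. Let
$$D(\xi)=\sum_x(1_E(x)-S\rho(x))\chi(-\xi\cdot x).$$
Rosenthal's inequality gives $\mathbb E|D(\xi)|^p\lesssim_pS^r$. Fix an outcome with $S/2\le|E|\le2S$ and $q^{-n}\sum_\xi|D(\xi)|^p\lesssim_pS^r$.

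The uniform measure $\mu$ on $E$ satisfies $|E|\hat\mu=S\hat\rho+D$. Since $s\le\frac12$,
$$M_p(\mu)\lesssim_pM_p(\rho)+S^{-r}\lesssim_p|E|^{-ps}.$$
The projection bound holds because $E\subseteq\bigcup_i(x_i+z_iG)$. ∎

**Lemma 8.** *Let $0\le t\le k-1$ and $1\le W\le n-k$ be integers. Let $H_1,\dots,H_T$ be distinct subspaces of dimension $t+W$, where $T\le q/8$. Then the proportion of $V\in G(k,n)$ with $|\pi_V(H_i)|=q^t$ for some $i$ is at least $Tq^{-(k-t)W}/32$.*

*Proof.* Let $X:\mathbb F_q^n\to\mathbb F_q^k$ be a uniformly random linear map. Conditional on $X$ being surjective, $V=(\ker X)^\perp$ is uniform in $G(k,n)$, and $|\pi_V(H)|=|X(H)|$. We use that a uniformly random matrix has full rank with probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$.

Let $\Sigma_i$ be the event $\dim X(H_i)=t$. Its probability $P$ does not depend on $i$. There are at least $q^{tW}$ choices for the kernel of $X|_{H_i}$, so $P\ge q^{tW-kW}/4$. Since $n-t-W\ge k-t$, the map $X$ is surjective with probability at least $1/4$ conditional on $\Sigma_i$.

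We claim that $\Pr(\Sigma_i\cap\Sigma_l)\le2P/q$ for $i\ne l$. Choose a hyperplane $Y\supseteq H_i$ not containing $H_l$, and a vector $v\in H_l\setminus Y$. On $\Sigma_i\cap\Sigma_l$ one of two things happens.

* We have $\ker X\cap H_l\subseteq Y$. Conditional on $\Sigma_l$, this kernel is a uniform $W$-dimensional subspace of $H_l$. So this case has probability at most $P/q$.
* We have $Xv\in X(H_l\cap Y)$, a space of dimension at most $t$. The event $\Sigma_i$ depends only on $X|_Y$, and $Xv$ is uniform and independent of $X|_Y$. So this case has probability at most $Pq^{t-k}\le P/q$.

This proves the claim. By Bonferroni's inequality, $X$ is surjective and some $\Sigma_i$ holds with probability at least $TP/4-T^2P/q\ge TP/8$. ∎

For $(t,w)\in\Omega$ we will use the inequality
$$-r\beta+(r-1)t-w\le-r\beta-\Delta=-ps\alpha.\tag{12}$$

### Proof of Theorem 3(a)

Let $G$ be a subspace of dimension $t+w$, and let $L=\lfloor q^{\beta-t}\rfloor\ge1$. Then $q^\alpha/2\le L|G|\le q^n$. Since $\hat\nu$ is the indicator function of $G^\perp$, we have $\Phi(G)\le q^{-t-w}$. Using $p-1\ge r$ and (12),
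$$L^{-r}\Phi(G)+L^{1-p}|G|^{-1}\le2L^{-r}q^{-t-w}\lesssim q^{-ps\alpha}.$$
Take $E$ from Lemma 7. If $|\pi_V(G)|=q^t$, then $|\pi_V(E)|\le q^\beta$. Lemma 8 with $T=1$ gives
$$\mathcal P(E,q^\beta)\gtrsim q^{-(k-t)w}=q^{-\Gamma(t,w)}.\qquad∎$$

### Proof of Theorem 3(b)

By (a) we may assume $w\notin\mathbb Z$, so $0<\theta<1/r$. Put $W=\lceil w\rceil$ and $d=t+W-1$. From $t+2-\theta\le\beta<k$ we get $t\le k-2$, and hence $n-d\ge3$.

*The set $G$.* For a large prime $q$, put
$$N=\lfloor q^{1/r}/(4r)\rfloor,\qquad Q=\{0,\dots,N-1\}^r,\qquad B=Q-Q.$$
Then $|B|\le q/16$ and $r!N^r<q$. By the second inequality, every family of vectors in $B$ has the same rank over $\mathbb Q$ as over $\mathbb F_q$.

Let $J:\mathbb F_q^r\to\mathbb F_q^{n-d}$ be a uniformly random linear map. For nonzero $\eta\in\mathbb F_q^{n-d}$, put
$$R(\eta)=|\{v\in B:\eta\cdot Jv=0\}|.$$
The functional $v\mapsto\eta\cdot Jv$ is uniformly distributed. By Katznelson's theorem,
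$$\mathbb E\,R(\eta)^r=\sum_{v_1,\dots,v_r\in B}q^{-\operatorname{rank}(v_1,\dots,v_r)}\lesssim1+\sum_{e=1}^r(N^r/q)^e\log N\lesssim\log q.$$
Since $n-d\ge3$, a given linearly independent pair has dependent images with probability at most $2q^{-2}$. There are at most $q^2/256$ pairs in $B$. We can therefore fix $J$ that preserves the independence of all independent pairs in $B$ and satisfies
$$\sum_{\eta\ne0}R(\eta)^r\lesssim q^{n-d}\log q.$$
In particular $J$ kills no nonzero vector of $B$, so it is injective on $Q$. Define
$$G=\mathbb F_q^d\times J(Q),\qquad|G|=q^dN^r\approx q^{d+1}.$$

The function $F_G$ vanishes off $\{0\}\times\mathbb F_q^{n-d}$. For $\eta\ne0$,
$$F_G(0,\eta)\le\frac2q\sum_{z\in\mathbb F_q}|\hat\nu(0,z\eta)|^2=2\Pr_{x,y\in Q}\big(\eta\cdot J(x-y)=0\big)\le2N^{-r}R(\eta).$$
Hence $\Phi(G)\lesssim q^{-d-r}\log q$.

*The Salem set.* Let $L=\lfloor q^{\beta-t-1+\theta}\rfloor$. The hypothesis on $\beta$ gives $L\ge q$. We have $L|G|\approx q^{\beta+W-1+\theta}$. This exponent is less than $n$, and it is at least $\alpha$ by the hypothesis on $\kappa$. Using $L\ge q$ and $r\theta=w+1-W$,
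$$L^{-r}\Phi(G)+L^{1-p}|G|^{-1}\lesssim L^{-r}q^{-d-r}\log q\approx q^{-r\beta+(r-1)t-w}\log q.$$
By (12), Lemma 7 applies and provides a set $E$.

*The exceptional subspaces.* Let $h=\lfloor Nq^{-\theta}\rfloor$, which tends to infinity. A positive proportion of the vectors in $\{1,\dots,h\}^r$ are primitive. Their number is therefore
$$T\approx h^r\approx q^{W-w}=o(q).$$
These vectors $v$ lie in $B$ and are pairwise independent. So the subspaces $H_v=\mathbb F_q^d\times\operatorname{span}(Jv)$, each of dimension $t+W$, are distinct.

A maximal progression in $Q$ with difference $v$ starts at a point with some coordinate less than $h$. There are at most $rhN^{r-1}\le q^{1-\theta}$ such points. Thus $G$ is covered by at most $q^{1-\theta}$ cosets of $H_v$. Whenever $|\pi_V(H_v)|=q^t$, it follows that
$$|\pi_V(E)|\le Lq^{t+1-\theta}\le q^\beta.$$
Lemma 8 gives $\mathcal P(E,q^\beta)\gtrsim q^{W-w-(k-t)W}=q^{-\Gamma(t,w)}$. ∎

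**Remark.** The second case of (4) is also attained at $\sigma=\tau=\frac12$ when $q$ is a square. The set $\mathbb F_q^{j+W-1}\times\mathbb F_{\sqrt q}^2\times\{0\}$ has $q^{j+W}$ points. It is covered by $\sqrt q$ cosets of each of $\sqrt q+1$ subspaces of dimension $j+W$. For $u=q^{j+1/2}$, Lemma 8 gives $\mathcal P\gtrsim q^{1/2-(k-j)W}$.

## 6. Proof of Corollary 4

Let $(t,w)\in\Omega$ minimise $\Gamma$, and put $i=\lfloor t\rfloor$.

**Part 1.** The integer point $(i,\lceil w\rceil)$ lies in $\Omega$. By (3), its value of $\Gamma$ is less than $\gamma+2$. Apply Theorem 3(a).

**Part 2.** By (3),
$$\gamma\ge\Delta+(r-1)t+(k-1-t)\ge\Delta+(k-1)\min(r-1,1).$$

**Part 3.** Put $e=\lfloor r\rfloor-1\ge1$ and $D=\lceil\Delta\rceil$. Then $w-t\ge\Delta+(e-1)i$ and $D+ei\le\lceil w\rceil\le n-k\le ek$. Hence
$$\begin{aligned}\gamma&\ge\Delta+(e-1)i+(k-1)+(k-1-i)(D+ei-1)\\&=\Delta+(k-1)D+i\big(e(k-i)-D\big)\ \ge\ \Delta+(k-1)D.\end{aligned}$$
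For the equality, apply Theorem 3(b) to the point $(0,\Delta)$. When $s=\frac12$ we have $\Delta=r\kappa$. So this point lies in $\Omega$, and $\kappa=(D-1)/r+\theta\le D-1+\theta$. Its value of $\Gamma$ is $\Delta+(k-1)D$.

**Part 4.** Put $w'=\Delta+(r-1)i$. Then $(i,w')$ is an integer point of $\Omega$. Since $r\ge2$, we have $w'-i\le w-t$, and also $w'\le\lceil w\rceil$. So $\Gamma(i,w')\le\gamma$ by (3). Apply Theorem 3(a).

**Part 5.** Let $E'=E+\dots+E$ with $r$ summands. The $r$-fold convolution of $\mu$ is supported on $E'$. Since $ps\alpha=\Delta+r\beta<n$, Cauchy–Schwarz and Plancherel give
$$|E'|\ge(q^{-n}+M_p(\mu))^{-1}\ge q^{ps\alpha-o(1)}.$$
Also $|\pi_V(E')|\le|\pi_V(E)|^r$, so $\mathcal P(E,u)\le\mathcal P(E',u^r)$.

Apply Theorem 2(a) to $E'$ and $u^r$, with $j=0$ and $W=\lceil\Delta\rceil$. Its hypothesis holds for large $q$, because
$$(1+R_1)(1+R_2)\le q^{r\beta+W-\Delta+o(1)}=o(q).$$
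Thus $\gamma^*\ge kW$. Theorem 3(a) at the point $(0,W)$ gives the reverse inequality. ∎
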